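\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathscr{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A characterization of the antisymmetric Harnack inequality]{A characterization of the antisymmetric\\ Harnack inequality: radial kernels\\ and finite reflection groups}
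\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all radial kernels for which antisymmetric solutions of nonlocal equations with bounded potentials satisfy the Harnack inequality up to the plane of symmetry. The kernel has to be nonintegrable and nonincreasing, and its derivative has to satisfy a one-dimensional Kato-type condition. For operators of order greater than one, monotonicity alone is necessary and sufficient.

This replaces a conditional theorem of Dipierro, Kwa\'snicki, Thompson and Valdinoci with an exact criterion, and proves its converse. We obtain the same characterization for solutions that are antisymmetric under any finite reflection group.
\end{abstract}

\maketitle

\section{Introduction}

The Harnack inequality bounds the largest value of a nonnegative solution on a compact set by a multiple of its smallest value. For nonlocal operators the sign condition is needed in the whole space, and the validity of the inequality depends on the kernel in a delicate way; see, for instance, \cite{BL,BS,GK,MM}.

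The method of moving planes produces solutions that are odd with respect to a hyperplane and have a sign only on one side of it. If the hyperplane is $\{x_1=0\}$, the natural substitute for the Harnack inequality compares the values of $u(x)/x_1$. For the fractional Laplacian, such an estimate was proved in \cite{CDPPV} for harmonic functions in a ball, and in \cite{DTV} for general domains and bounded potentials; see also \cite{DPTV} for a related barrier.\medskip

To describe what is known for other operators, let $\K:(0,\infty)\to[0,\infty)$ be a Borel function with
\begin{equation}\label{eq:levy}
0<\int_{\R^n}\min\{1,|y|^2\}\,\K(|y|)\,dy<\infty,
\end{equation}
and set
\[
L_nu(x)=\frac12\int_{\R^n}\big(2u(x)-u(x+y)-u(x-y)\big)\,\K(|y|)\,dy .
\]
This is the Fourier multiplier with symbol $\psi(|\xi|)=\int_{\R^n}(1-\cos\xi\cdot y)\,\K(|y|)\,dy$. For every $k$, we denote by $L_k$ the multiplier on $\R^k$ with symbol $\psi(|\xi|)$. We also define, as distributions on $(0,\infty)$,
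\begin{equation}\label{eq:walk}
\K_n=\K,\qquad \K_{k+2}(r)=-\frac{\K_k'(r)}{2\pi r}.
\end{equation}
Using Bochner's relation, Dipierro, Kwa\'snicki, Thompson and Valdinoci obtained the following result \cite[Theorem 1.2]{DKTV}.

\begin{theorem}\label{thm:old}
Assume that $\K$ is differentiable and that $L_{n+2}$ satisfies the Harnack inequality with bounded potentials. Let $\Omega$ be an open set symmetric about $\{x_1=0\}$, and let $E\subset\Omega$ be compact and connected.\footnote{The hypothesis on $L_{n+2}$ in \cite{DKTV} concerns connected compact sets, and we state the conclusion accordingly.} Let $u\in C^2(\Omega)$ be odd in $x_1$, with $u/x_1$ bounded and nonnegative in $\R^n$. If $L_nu+cu=0$ in $\Omega\cap\{x_1>0\}$ and $|c|\le M$, then
\begin{equation}\label{eq:AH}
\sup_{x\in E,\ x_1\ne0}\frac{u(x)}{x_1}\le C(E,\Omega,M)\inf_{x\in E,\ x_1\ne0}\frac{u(x)}{x_1}.
\end{equation}
\end{theorem}

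This leaves open which kernels are covered. It is observed in \cite[Remark 5.4]{DKTV} that, by \cite{GK}, the hypothesis holds for $c=0$ if $\K_{n+2}$ is positive and nonincreasing and $\K_{n+2}(r)\le C\K_{n+2}(r+1)$ for $r\ge1$. The case $c\neq0$ is mentioned there as expected but unavailable.\medskip

In this paper we find all kernels for which \eqref{eq:AH} holds, assuming nothing beyond \eqref{eq:levy}. The answer involves the fundamental solution $G$ of the one-dimensional operator $1+L_1$, given by
\begin{equation}\label{eq:G}
\int_\R e^{-i\tau h}\,G(h)\,dh=\frac1{1+\psi(|\tau|)} .
\end{equation}
Whenever we use it, $G$ is an even probability density, nonincreasing on $[0,\infty)$, and we take its lower semicontinuous version (see Section \ref{sec:radial}). The value $G(0)$ may be infinite. Write $I_\rho(R)=(R-\rho,R+\rho)$. We say that a nonnegative Radon measure $m$ on $(0,\infty)$ satisfies the \emph{relative Kato condition} if for every $\rho>0$ there is $C_\rho$ such that
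\begin{equation}\label{eq:RK}
\int_{I_\rho(R)}G(r-R)\,m(dr)\le C_\rho\,m\big(I_\rho(R)\big)\qquad\text{for all }R\ge2\rho .
\end{equation}

\begin{theorem}\label{thm:odd}
Inequality \eqref{eq:AH} holds for all symmetric open sets $\Omega$, all connected compact sets $E\subset\Omega$ and all $M\ge0$ if and only if the following three conditions are met:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\int_{\R^n}\K(|y|)\,dy=\infty$;
\item up to a null set, $\K$ is nonincreasing;
\item the measure $-\K'$ satisfies the relative Kato condition.
\end{enumerate}
It holds for all compact sets $E$, connected or not, if and only if $\K$ is in addition strictly decreasing.
\end{theorem}

We prove sufficiency for distributional solutions, with no boundedness assumed (Definition \ref{def:H}), while the proof of necessity uses only solutions in $C_c^\infty(\R^n)$. Hence the criterion is the same for every class of solutions in between.\medskip

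Theorem \ref{thm:odd} is the simplest case of a more general statement. Let $W$ be a finite group generated by orthogonal reflections of $\R^n$, let $N\ge1$ be the number of reflections in $W$, and let $\alpha_1,\dots,\alpha_N$ be the corresponding positive roots. We put
\[
P(x)=\prod_{j=1}^N\alpha_j\cdot x\qquad\text{and}\qquad d=n+2N .
\]
A function $u$ is \emph{antisymmetric} if $u(wx)=\det(w)\,u(x)$ for all $w\in W$. The \emph{$W$-antisymmetric Harnack inequality} is \eqref{eq:AH}, on connected compact sets, with $P(x)$ in place of $x_1$, for antisymmetric solutions with $Pu\ge0$. For example, $P=x_1x_2\cdots x_n$ for functions that are odd in each variable, and $P$ is the Vandermonde determinant for functions that are alternating in their variables.

\begin{theorem}\label{thm:main}
If $\int_{\R^n}\K(|y|)\,dy<\infty$, then $L_n$ does not satisfy the $W$-antisymmetric Harnack inequality. If $\int_{\R^n}\K(|y|)\,dy=\infty$, then the following are equivalent:
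\begin{enumerate}[label={\rm(\alph*)}]
\item\label{a} $L_n$ satisfies the $W$-antisymmetric Harnack inequality;
\item\label{b} for every $\rho>0$ there is $C$ such that $\sup_{B_{\rho/2}}V\le C\inf_{B_{\rho/2}}V$ whenever $V\in C_c^\infty(\R^n)$ is radial and nonnegative and $L_n(PV)=0$ in $B_\rho$;
\item\label{c} $L_d$ satisfies the Harnack inequality with bounded potentials;
\item\label{d} $\K_d$ is a nonnegative measure that satisfies the relative Kato condition.
\end{enumerate}
When these hold, \ref{a} extends to all compact sets if and only if the support of $\K_d$ is $(0,\infty)$.
\end{theorem}

In particular, the hypothesis on $L_{n+2}$ in Theorem \ref{thm:old} is necessary. Moreover, for nonintegrable kernels, the case $c=0$ always implies the case of bounded potentials of arbitrary size and sign. The criterion is easy to apply:

\begin{corollary}\label{cor}
Assume that $\int_{\R^n}\K(|y|)\,dy=\infty$ and $\K_d\ge0$.
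\begin{enumerate}[label={\rm(\roman*)}]
\item\label{ci} If $\K_d$ is comparable to a nonincreasing function, or if $\int_0^\infty(1+\psi(\tau))^{-1}d\tau<\infty$, then the $W$-antisymmetric Harnack inequality holds.
\item\label{cii} Let $\K(r)$ be comparable to $r^{-n-2s}$ for small $r$, with $s\in(0,1)$. If $s>\frac12$, the inequality holds. If $s\le\frac12$, it holds if and only if $m=\K_d$ satisfies \eqref{eq:RK} with $G$ replaced by
\[
G_s(h)=|h|^{2s-1}\quad\text{for }s<\tfrac12,\qquad G_{1/2}(h)=\log\big(2+|h|^{-1}\big).
\]
\end{enumerate}
\end{corollary}

Thus, for kernels of order $2s>1$, both hypotheses on the operator in Theorem \ref{thm:old} can be replaced by the monotonicity of $\K$. For $2s\le1$, on the other hand, \eqref{eq:AH} fails for some smooth, strictly decreasing kernels comparable to $r^{-n-2s}$ (Example \ref{ex:smooth}). Part \ref{ci} gives the extension to nonzero potentials expected in \cite{DKTV}, with constants depending on the sets, and with no restriction on the decay of the kernel.

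As in Theorem \ref{thm:old}, our constants are not claimed to be scale invariant. Scale invariance is a different property, which can fail even for the ordinary Harnack inequality with monotone kernels \cite{GK,MM}. When $L_d$ has it, it passes to the antisymmetric inequality (Remark \ref{rem:const}).\medskip

Several ideas below come from earlier work. The relative Kato condition, in a multidimensional form with the Riesz kernel, is due to Bogdan and Sztonyk \cite{BS}. They showed that it characterizes the Harnack inequality for symmetric stable operators, and our proof of its necessity follows their comparison of a value at the centre with an average. Their kernels are homogeneous and rough in the angle. Ours are rough in the radius and have no scaling, and our proof of sufficiency is different. The passage from dimension $n$ to $n+2$ was used for L\'evy processes by Kulczycki and Ryznar \cite{KR}, and for the present problem in \cite{DKTV}. For general reflection groups we rely on a formula of Harish-Chandra type \cite{BBO,Ro}, in the spirit of the proof by Gallardo and Rejeb \cite{GR} of the Harnack inequality for the Dunkl Laplacian.\medskip

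Section \ref{sec:heur} explains the criterion informally, and Section \ref{sec:lift} introduces the operator $L_d$. In Section \ref{sec:mean} we prove two mean value inequalities in $\R^d$, which we transfer to antisymmetric solutions in Section \ref{sec:groups}. Section \ref{sec:nec} treats necessity and completes the proofs of the theorems. Corollary \ref{cor} and some examples are in Section \ref{sec:add}, and a regularity lemma is proved in Appendix \ref{app}.

\section{Where the conditions come from: a heuristic discussion}\label{sec:heur}

This section is only motivation and is not used in the proofs. Let $n=1$, and let $u$ be an odd solution of $L_1u=0$ in $(-\rho,\rho)$ whose exterior datum consists of unit masses of opposite signs at $R$ and $-R$. Inside the interval, this datum acts as the source
\[
\K(R-x)-\K(R+x).
\]
If $\K$ increases near $R$, the source is negative for $x>0$, and the maximum principle is lost.

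If $\K$ is nonincreasing and $m=-\K'$, the source equals $m(I_x(R))$ for $x>0$. Near its pole, the Green function of the interval behaves like $G$. Differentiating the equation, we expect $u'(0)$ to be of the size of the left side of \eqref{eq:RK}. An average of $u$ over $(0,\rho/2)$ does not feel the singularity of $G$, and is controlled by the right side. Thus \eqref{eq:RK} says that the slope of $u$ at the origin is controlled by its average.

For example, a jump of $\K$ at $R$ produces a source that behaves like $\operatorname{sign}x$. For an operator of order $2s<1$, the solution then behaves like $|x|^{2s}\operatorname{sign}x$, and $u(x)/x$ is unbounded.

\section{The operator in higher dimension}\label{sec:lift}

\subsection{Notation}

Points of $\R^n$ are denoted by $x,y$ and points of $\R^d$ by $X,Y$. Note that $d\ge3$. We identify a radial function with its profile, so that it can be regarded as a function in any dimension. We write $\widehat f(\xi)=\int e^{-i\xi\cdot X}f(X)\,dX$, and $\sigma_k$ is the area of the unit sphere of $\R^k$. We fix a radial, nonnegative $\eta\in C_c^\infty(B_1)$ on $\R^d$ with integral one, and set $\eta_\varepsilon=\varepsilon^{-d}\eta(\cdot/\varepsilon)$. Constants $C$ may depend on $\K$, $n$, $N$, $M$ and on the radii that have been fixed, but never on the solution.

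The function $\psi$ is continuous, vanishes only at $0$ and grows at most quadratically. If $\int_{\R^n}\K(|y|)\,dy=\infty$, then
\begin{equation}\label{eq:psi}
\lim_{\tau\to\infty}\psi(\tau)=\infty,
\end{equation}
by the Riemann--Lebesgue lemma applied to the kernel restricted to $\{|y|>\varepsilon\}$.

\begin{definition}\label{def:H}
Let $\Omega\subset\R^n$ be open and $W$-invariant, and let $c$ be a bounded, $W$-invariant Borel function on $\Omega$. An antisymmetric $u\in L^1_{\rm loc}(\R^n)$ is a \emph{solution} of $L_nu+cu=0$ in $\Omega$ if, for every antisymmetric $\varphi\in C_c^\infty(\Omega)$, the function $uL_n\varphi$ is integrable and\footnote{Bounded classical solutions have this property. If $\K$ is nonincreasing, so do the solutions in Theorem \ref{thm:old}. Indeed, let $k=\min\{\K,\K(1)\}$. Then $\K-k$ has bounded support, while $k$ acts on odd functions through the kernel $k(|x-y|)-k(|x-y_*|)\ge0$ on the half-space, where $y_*$ is the reflection of $y$. The integral of this kernel against $y_1$ is $x_1\int_{\R^n}k(|y|)\,dy$, so Fubini's theorem applies.}
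\[
\int_{\R^n}u\,L_n\varphi\,dx+\int_\Omega cu\varphi\,dx=0 .
\]
A point $x$ is \emph{regular} if it is a Lebesgue point of $u$ and $P(x)\ne0$.

The operator $L_n$ satisfies the \emph{$W$-antisymmetric Harnack inequality} if for every such $\Omega$, every connected compact $E\subset\Omega$ and every $M\ge0$ there is $C$ with the following property: whenever $|c|\le M$ and $u$ is a solution with $Pu\ge0$ in $\R^n$,
\[
\frac{u(x)}{P(x)}\le C\,\frac{u(x')}{P(x')}\qquad\text{for all regular points }x,x'\in E.
\]
The \emph{Harnack inequality with bounded potentials} for $L_d$ is defined in the same way in $\R^d$, with the trivial group and $P=1$.
\end{definition}

\subsection{The kernel of the lifted operator}

We use Bochner's relation \cite[p.~72]{St} in the form given in \cite[Lemma 3.4]{DKTV}: if $Q$ is a homogeneous harmonic polynomial of degree $\ell$ on $\R^k$ and $f$ is a radial Schwartz function, then
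\begin{equation}\label{eq:bochner}
L_k(Qf)=Q\,L_{k+2\ell}f .
\end{equation}
The polynomial $P$ is antisymmetric and divides every antisymmetric polynomial \cite[Section 3.13]{Hu}. Hence $\Delta P=0$, and
\begin{equation}\label{eq:bochnerP}
L_n(Pf)=P\,L_df .
\end{equation}

\begin{lemma}\label{lem:kernel}
For every radial $f\in C_c^\infty(\R^d\setminus\{0\})$,
\begin{equation}\label{eq:pair}
-L_df(0)=\sigma_d\,\langle\K_d,r^{d-1}f\rangle .
\end{equation}
Suppose that $m=\K_d\ge0$, and let
\[
\nu(A)=\int_0^\infty\mathcal H^{d-1}(A\cap\partial B_r)\,m(dr),\qquad A\subset\R^d.
\]
Then the projection of $\nu$ onto $\R^n$ is $\K(|y|)\,dy$, we have $\int\min\{1,|Y|^2\}\,\nu(dY)<\infty$, and for Schwartz functions $V$
\begin{equation}\label{eq:Ld}
L_dV(X)=\frac12\int_{\R^d}\big(2V(X)-V(X+Y)-V(X-Y)\big)\,\nu(dY).
\end{equation}
\end{lemma}

\begin{proof}
The analogue of \eqref{eq:pair} in dimension $n$ is the definition of $L_n$. Suppose that it holds in dimension $k$. We take $Q=x_1$ in \eqref{eq:bochner}, differentiate in $x_1$ at the origin and average over the orthogonal group. This gives $L_{k+2}f(0)=L_k(f+rf'/k)(0)$. Since $\sigma_{k+2}=2\pi\sigma_k/k$,
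\[
-L_{k+2}f(0)=\frac{\sigma_k}k\big\langle\K_k,(r^kf)'\big\rangle=\sigma_{k+2}\big\langle\K_{k+2},r^{k+1}f\big\rangle ,
\]
and \eqref{eq:pair} follows by induction.

Next, suppose that $\K_{k+2}\ge0$, where $k=n+2j$ and $0\le j<N$. Then $\K_k$ is a nonincreasing function, and $\K_k(\sqrt t)=(-\pi)^{-j}\frac{d^j}{dt^j}\K(\sqrt t)$. If the limit of $\K_k$ at infinity were not zero, $t^{-j}|\K(\sqrt t)|$ would be bounded away from zero for almost all large $t$, contrary to \eqref{eq:levy}. Therefore, almost everywhere,
\[
\K_k(r)=2\pi\int_{(r,\infty)}t\,\K_{k+2}(dt)\ge0 .
\]
The surface measure of $\partial B_t\subset\R^{k+2}$ projects onto the measure with density $2\pi t\,\chi_{B_t}$ on $\R^k$. So the radial measure on $\R^{k+2}$ with profile $\K_{k+2}$ projects onto $\K_k(|y|)\,dy$. By downward induction, $\nu$ projects onto $\K(|y|)\,dy$.

It follows that $\min\{1,Y_1^2\}$ is $\nu$-integrable, and by symmetry so is $\min\{1,|Y|^2\}$. The symbol of the right side of \eqref{eq:Ld} is radial and equals $\psi(|\xi|)$ at $(\xi,0)\in\R^n\times\R^{2N}$. This proves \eqref{eq:Ld}.
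\end{proof}

From here to the end of Section \ref{sec:groups} we assume that
\begin{equation}\label{eq:standing}
m=\K_d\ge0\qquad\text{and}\qquad\int_{\R^n}\K(|y|)\,dy=\infty .
\end{equation}
In particular, every neighbourhood of the origin has infinite $\nu$-measure.

For a smooth $V\ge0$ of arbitrary growth, we define $L_dV(X)\in[-\infty,\infty)$ by \eqref{eq:Ld}. If $\kappa\ge0$ is a finite measure with compact support, $\Lambda\ge0$ is a Radon measure and $0\le\phi\in C_c^\infty(\R^d)$, then
\begin{equation}\label{eq:comm}
L_d(\kappa*V)=\kappa*L_dV,\qquad L_d(\phi*\Lambda)=(L_d\phi)*\Lambda,\qquad\int\phi\,L_dV=\int V\,L_d\phi .
\end{equation}
Indeed, $L_d$ is the convolution with a compactly supported distribution minus the convolution with the nonnegative measure $\nu|_{\{|Y|>1\}}$, and Tonelli's theorem applies to the second part.

\subsection{Radial measures and their projections}\label{sec:radial}

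The first coordinate of a uniformly distributed point on the unit sphere of $\R^d$ has density
\[
\beta(t)=\beta_d\,(1-t^2)^{(d-3)/2}\chi_{(-1,1)}(t).
\]
Hence a finite radial measure $g\ge0$ on $\R^d$ with no atom at the origin projects onto the measure on $\R$ with density
\[
g^\circ(h)=\int_{\R^d}\frac1{|X|}\,\beta\Big(\frac h{|X|}\Big)\,g(dX).
\]
As $d\ge3$, the function $g^\circ$ is even, lower semicontinuous, nonincreasing on $[0,\infty)$ and finite away from zero.

Let $(\mathbf X_t)$ be the L\'evy process generated by $-L_d$, and let $U$ be its law at an independent exponential time of mean one, when started at the origin. Then $\widehat U=1/(1+\psi)$, so $U$ is radial and has no atom, by \eqref{eq:psi}. The function in \eqref{eq:G} is $G=U^\circ$.

The next lemma is the reason why the criterion is one-dimensional.

\begin{lemma}\label{lem:conv}
Let $g\ge0$ be a finite radial measure on $B_\delta\setminus\{0\}$, and let $r_0\ge2\delta$. Then $g*\nu|_{\{|Y|>r_0\}}$ has a radial density, whose value at $|X|=R$ is comparable to
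\[
\int_{(r_0,\infty)}g^\circ(r-R)\,m(dr),
\]
with constants depending only on $d$.
\end{lemma}

\begin{proof}
By superposition, it suffices to convolve the uniform probability on $\partial B_q$ with the surface measure of $\partial B_r$, where $r\ge2q$. If $\Theta$ is uniform on the unit sphere, then $|re_1+q\Theta|$ has density $R\beta(t)/(rq)$ at $R$, where $R^2=r^2+q^2+2rqt$. So the convolution has density $(r/R)^{d-2}\beta(t)/q$. It vanishes unless $|R-r|<q$, and
\[
1-t^2=\Big(1-\frac{(R-r)^2}{q^2}\Big)\,\frac{(R+r)^2-q^2}{4r^2}.
\]
For $|R-r|<q$, both $R/r$ and the last fraction lie in $[\frac12,2]$. Thus the density is comparable to $\beta((r-R)/q)/q$.
\end{proof}

Finally, the Fourier transform of the surface measure of the unit sphere is $O(|\xi|^{-(d-1)/2})$, and $2(d-1)>d$. Consequently,
\begin{equation}\label{eq:four}
\widehat\kappa\in L^4(\R^d)\quad\text{for every finite radial measure $\kappa$ that vanishes near the origin.}
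\end{equation}

\section{Mean value inequalities}\label{sec:mean}

Let $\HH(R_0,M)$ be the set of smooth functions $V\ge0$ on $\R^d$ such that $|L_dV|\le MV$ in $B_{R_0}$. We compare $V(0)$ with the integrals of $V$ against the weights
\[
\omega_\rho(X)=\min\big\{1,\nu(B_\rho(X))\big\}.
\]
These weights are lower semicontinuous, and
\begin{equation}\label{eq:weight}
\omega_\rho=1\ \text{ in }B_\rho,\qquad\omega_\rho(X)\le\omega_{\rho+|Y|}(X+Y).
\end{equation}

\subsection{A weak Harnack inequality}

The lower bound does not require \eqref{eq:RK}. We touch the solution from below by a bump, as in \cite{RS,DTV}. Since $\nu$ may be singular, we do so four times.

\begin{proposition}\label{prop:lower}
For all $R_0>0$ and $M\ge0$ there are $\rho\in(0,R_0/8]$ and $C$ such that
\[
\int_{\R^d}\omega_\rho V\,dX\le C\,V(0)\qquad\text{for all }V\in\HH(R_0,M).
\]
\end{proposition}

\begin{proof}
Adding a small constant, we may assume that $V>0$. Choose $\varepsilon>0$ so that $\kappa=\nu|_{\{\varepsilon<|Y|<R_0/8\}}$ is not zero. Since $\widehat\kappa$ is real, \eqref{eq:four} shows that the fourth convolution power $\kappa^{*4}$ has a continuous density which is positive at the origin. Fix $\rho\le R_0/8$ so that this density has a positive lower bound in $B_{6\rho}$. Fix also $\phi\in C_c^\infty(B_\rho)$ with $0\le\phi\le1=\phi(0)$.

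Suppose that $Z>0$ is smooth and $L_dZ\ge-MZ$ in $B_\rho(X)$. We claim that
\begin{equation}\label{eq:touch}
\kappa*Z(Y)\le C\,Z(X)\qquad\text{for some }Y\in B_\rho(X).
\end{equation}
Let $t$ be the largest number for which $D=Z-t\phi(\cdot-X)$ is nonnegative. Then $t\le Z(X)$, and $D(Y)=0$ at some $Y\in B_\rho(X)$. By \eqref{eq:Ld},
\[
\kappa*D(Y)\le-L_dD(Y)\le MZ(Y)+t\|L_d\phi\|_\infty\le Ct .
\]
Since $Z\le D+t$, the claim follows.

By \eqref{eq:comm}, the functions $\kappa^{*j}*V$ with $0\le j\le3$ belong to $\HH(5R_0/8,M)$. Applying \eqref{eq:touch} to them in turn, we find $Y\in B_{4\rho}$ with $\kappa^{*4}*V(Y)\le CV(0)$. Hence
\begin{equation}\label{eq:loc}
\int_{B_{2\rho}}V\,dX\le C\,V(0).
\end{equation}
Now take $\zeta\in C_c^\infty(B_{2\rho})$ with $\chi_{B_\rho}\le\zeta\le1$. For $X\notin B_{2\rho}$ we have $L_d\zeta(X)\le-\nu(B_\rho(X))$. Thus, by \eqref{eq:comm},
\[
-M\int_{B_{2\rho}}V\le\int\zeta\,L_dV=\int V\,L_d\zeta\le\|L_d\zeta\|_\infty\int_{B_{2\rho}}V-\int_{\R^d\setminus B_{2\rho}}\omega_\rho V .
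\]
Together with \eqref{eq:loc}, this gives the result.
\end{proof}

\subsection{Local boundedness}

For the upper bound we build a parametrix from the short jumps. The following lemma, proved in Appendix \ref{app}, provides the regularity that we need.

\begin{lemma}\label{lem:smooth}
There is $A\ge1$, depending only on $d$, with the following property. Let $\nu_0\ge0$ be a radial measure on $\{0<|Y|\le\varepsilon\}$ with finite second moment, let $\psi_0(|\xi|)=\int(1-\cos\xi\cdot Y)\,\nu_0(dY)$, and let $U_0$ be the probability measure with $\widehat{U_0}=1/(1+\psi_0)$. Then $U_0$ is a $C^2$ function in $\{|X|>A\varepsilon\}$.
\end{lemma}

\begin{proposition}\label{prop:upper}
Assume that $m$ satisfies the relative Kato condition. For all $\rho>0$ and $M\ge0$ there is $C$ such that
\[
V(0)\le C\int_{\R^d}\omega_\rho V\,dX\qquad\text{for all }V\in\HH(\rho,M).
\]
\end{proposition}

\begin{proof}
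Choose $\varepsilon>0$ so small that
\[
\delta:=(A+2)\varepsilon\le\frac\rho{40}\qquad\text{and}\qquad\lambda:=\nu(\{|Y|>\varepsilon\})\ge M+1 .
\]
Let $\nu_0$, $\nu_1$ and $\nu_2$ be the restrictions of $\nu$ to $\{|Y|\le\varepsilon\}$, $\{\varepsilon<|Y|\le9\delta\}$ and $\{|Y|>9\delta\}$. Let $L^0$ be the operator \eqref{eq:Ld} with $\nu_0$ in place of $\nu$. Since $L_dV=L^0V+\lambda V-(\nu_1+\nu_2)*V$, the choice of $\lambda$ gives
\begin{equation}\label{eq:sub}
(1+L^0)V\le(\nu_1+\nu_2)*V\qquad\text{in }B_\rho .
\end{equation}

Let $U_0$ be as in Lemma \ref{lem:smooth}. Take a radial $\zeta\in C_c^\infty(B_\delta)$ with $\chi_{B_{(A+1)\varepsilon}}\le\zeta\le1$, and put $g=\zeta U_0$. With $\delta_0$ denoting the Dirac mass,
\[
(1+L^0)g=\delta_0-e,\qquad\text{where }e=(1+L^0)\big((1-\zeta)U_0\big).
\]
The function $(1-\zeta)U_0$ is $C^2$ and $\nu_0$ has bounded support, so $e$ is continuous. The first identity shows that $e$ is supported in $B_{2\delta}$. Convolving that identity with $V$ and using \eqref{eq:sub}, we obtain
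\begin{equation}\label{eq:ST}
V\le S*V+T*V\quad\text{in }B_{\rho-\delta},\qquad\text{where }S=g*\nu_1,\quad T=g*\nu_2+|e| .
\end{equation}

We claim that
\begin{equation}\label{eq:T}
T\le C\,\omega_{6\delta}\qquad\text{almost everywhere.}
\end{equation}
First, for $R\ge8\delta$ and every $t\in\R$,
\begin{equation}\label{eq:RKshift}
\int_{I_\delta(R)}G(r-t)\,m(dr)\le C\,m\big(I_{5\delta}(R)\big).
\end{equation}
Indeed, if $|t-R|\ge2\delta$, the integrand is at most $G(\delta)$. Otherwise $t\ge6\delta$ and $I_\delta(R)\subset I_{3\delta}(t)\subset I_{5\delta}(R)$, so \eqref{eq:RK} applies.

Next, taking Fourier transforms, we see that
\[
U_0=U+U*U_0*(\lambda\delta_0-\nu_1-\nu_2).
\]
Hence $g\le U*(\delta_0+\lambda U_0)$. It follows that $g$ has no atom, and that $g^\circ\le G*\kappa$ almost everywhere, for a finite measure $\kappa\ge0$ on $\R$. Also, $g^\circ$ vanishes outside $(-\delta,\delta)$. By Lemma \ref{lem:conv}, Fubini's theorem and \eqref{eq:RKshift}, the density of $g*\nu_2$ vanishes for $|X|\le8\delta$ and is at most $Cm(I_{5\delta}(|X|))$ for almost all other $X$.

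If $|X|>8\delta$ and $r\in I_{5\delta}(|X|)$, then $\partial B_r\cap B_{6\delta}(X)$ has area at least $\delta^{d-1}/C$. Thus $m(I_{5\delta}(|X|))\le C\nu(B_{6\delta}(X))$. Since $\nu(B_{6\delta}(X))\le\lambda$ for these $X$, we get $g*\nu_2\le C\omega_{6\delta}$. The term $|e|$ obeys the same bound by \eqref{eq:weight}, and \eqref{eq:T} is proved.

The measure $S$ need not have a bounded density, so we iterate. As $S$ is supported in $B_{10\delta}$, four applications of \eqref{eq:ST} give
\[
V(0)\le S^{*4}*V(0)+\sum_{j=0}^3S^{*j}*T*V(0).
\]
By \eqref{eq:four} applied to $\nu_1$, the measure $S^{*4}$ has a bounded density, which is supported in $B_{40\delta}$. By \eqref{eq:T} and \eqref{eq:weight}, $S^{*j}*T\le C\omega_{36\delta}$ for $j\le3$. All these kernels are therefore bounded by $C\omega_\rho$.
\end{proof}

\begin{corollary}\label{cor:mean}
Assume that $m$ satisfies the relative Kato condition. For all $R_0>0$ and $M\ge0$ there are $b>a>0$ and constants $C_1,C_2$ such that
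\begin{equation}\label{eq:mean}
V(0)\le C_1\int_{B_a}V\,dX\quad\text{and}\quad\int_{B_b}V\,dX\le C_2\,V(0)\qquad\text{for all }V\in\HH(R_0,M).
\end{equation}
If the support of $m$ is $(0,\infty)$, then any $b>a$ is allowed, with $C_2$ depending on $b$.
\end{corollary}

\begin{proof}
Let $\rho$ be given by Proposition \ref{prop:lower} for the radius $R_0/2$. For $|Y|<\rho/2$, Proposition \ref{prop:upper}, \eqref{eq:weight} and Proposition \ref{prop:lower} centred at $Y$ give
\[
V(0)\le C\int\omega_{\rho/2}(X)V(X)\,dX\le C\int\omega_\rho(X-Y)V(X)\,dX\le C\,V(Y).
\]
Integrating in $Y$, we obtain the first inequality with $a=\rho/2$. The second, with $b=\rho$, follows from Proposition \ref{prop:lower}. If $m$ has full support, then $\omega_\rho$ is positive everywhere. Being lower semicontinuous, it has a positive lower bound on every ball.
\end{proof}

\section{Finite reflection groups}\label{sec:groups}

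For a single reflection, \cite{DKTV} lifts $u/x_1$ to a function on $\R^{n+2}$ by rotating the first variable. For a general group we attach instead a radial measure on $\R^d$ to each point $x$. Its positivity comes from the following result, which for Weyl groups is Harish-Chandra's formula.

\begin{theorem}[{\cite[Theorem 5.5 and Proposition 5.6]{BBO}}; see also \cite{Ro}]\label{thm:HC}
There is $\gamma>0$ such that, for every $y\in\R^n$ with $P(y)\ne0$, some probability measure $\mu_y$ on the convex hull of the orbit $Wy$ satisfies
\[
\sum_{w\in W}\det(w)\,e^{x\cdot wy}=\gamma\,P(x)P(y)\int e^{x\cdot z}\,\mu_y(dz)\qquad\text{for all }x\in\R^n .
\]
\end{theorem}

For a single reflection this is elementary: $\mu_y$ is the uniform distribution on the segment joining $y$ to its mirror image. In general, the formula shows that $\mu_y$ is weakly continuous in $y$. For $|z|\le|y|$, let
\[
D(x,y,z)=\sqrt{|x|^2+|y|^2-2x\cdot z}=\sqrt{|x-z|^2+|y|^2-|z|^2}.
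\]
The two expressions show, respectively, that
\begin{equation}\label{eq:D}
D(x,y,z)\ge|y|-|x|\qquad\text{and}\qquad|D(x,y,z)-D(x',y,z)|\le|x-x'| .
\end{equation}
For a radial function $F$ on $\R^d$ and $x,y\in\R^n$, we put
\[
F^\flat(x)=\int_{\R^{2N}}F(x,x'')\,dx'',\qquad\mathcal A_xF(y)=\sum_{w\in W}\det(w)\,F^\flat(x-wy).
\]

\begin{lemma}\label{lem:A}
Let $F$ be radial, bounded and continuous, with $|F|^\flat$ finite everywhere. If $P(y)\ne0$, then
\[
\mathcal A_xF(y)=(2\pi)^N\gamma\,P(x)P(y)\int F\big(D(x,y,z)\big)\,\mu_y(dz).
\]
\end{lemma}

\begin{proof}
If $F(X)=e^{-t|X|^2}$, then $F^\flat(x)=(\pi/t)^Ne^{-t|x|^2}$, and the identity is Theorem \ref{thm:HC} at the point $2tx$. Both sides are continuous with respect to the norm $\sup e^{|X|^2}|F(X)|$. By the Stone--Weierstrass theorem, the identity extends to all continuous radial $F$ with compact support. The general case follows by cutting off and dominated convergence.
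\end{proof}

\begin{proposition}\label{prop:transfer}
Assume \eqref{eq:mean}. Let $u$ be a solution of $L_nu+cu=0$ in $\Omega$, with $|c|\le M$ and $Pu\ge0$. Let $x,x'$ be regular points with $|x-x'|\le b-a$ and $B_{2R_0}(x)\cup B_{2R_0}(x')\subset\Omega$. Then
\[
\frac{u(x)}{P(x)}\le C_1C_2\,\frac{u(x')}{P(x')} .
\]
The same holds, with $P=1$, for nonnegative solutions of $L_du+cu=0$ in open subsets of $\R^d$.
\end{proposition}

\begin{proof}
Define a radial measure $\Lambda_x\ge0$ on $\R^d$ by requiring that, for radial Borel functions $F\ge0$,
\begin{equation}\label{eq:Lambda}
\int F\,d\Lambda_x=\frac{(2\pi)^N\gamma}{|W|}\int_{\R^n}\int F\big(D(x,y,z)\big)\,\mu_y(dz)\,P(y)u(y)\,dy .
\end{equation}
It is locally finite by \eqref{eq:D}. For continuous radial $F$ with compact support, Lemma \ref{lem:A} and the antisymmetry of $u$ give
\begin{equation}\label{eq:Lambda2}
\int F\,d\Lambda_x=\frac1{|W|P(x)}\int_{\R^n}u\,\mathcal A_xF\,dy=\frac{F^\flat*u(x)}{P(x)} .
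\end{equation}

Let $F\in C_c^\infty(B_{2R_0})$ be radial and nonnegative, and set $\varphi=\mathcal A_xF/(|W|P(x))$. Then $\varphi\in C_c^\infty(\Omega)$ is antisymmetric, and $u\varphi\ge0$ by Lemma \ref{lem:A}. By Lemma \ref{lem:kernel} and Fubini's theorem, $|L_dF|^\flat$ is bounded and $(L_dF)^\flat=L_n(F^\flat)$. Hence
\[
L_n\varphi=\frac{\mathcal A_x(L_dF)}{|W|P(x)} .
\]
We apply Lemma \ref{lem:A} and \eqref{eq:Lambda} separately to the positive and negative parts of $L_dF$. The positive part has compact support, and $uL_n\varphi$ is integrable. So $L_dF$ is $\Lambda_x$-integrable, with integral $\int uL_n\varphi$. The equation for $u$ now yields
\begin{equation}\label{eq:Lambda3}
\Big|\int L_dF\,d\Lambda_x\Big|\le M\int u\varphi\,dy=M\int F\,d\Lambda_x .
\end{equation}
Since $\Lambda_x$ is radial and $L_d$ commutes with rotations, averaging over rotations extends the inequality between the outer terms to all nonnegative $F\in C_c^\infty(B_{2R_0})$.

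For $\varepsilon<R_0$, let $V_x=\eta_\varepsilon*\Lambda_x$. By \eqref{eq:comm} and \eqref{eq:Lambda3}, we have $V_x\in\HH(R_0,M)$, and the same holds for $V_{x'}$. The radial functions $F_r(X)=\int_{B_r(X)}\eta_\varepsilon$ satisfy $F_a(X)\le F_b(X')$ whenever $|X-X'|\le b-a$. Thus, by \eqref{eq:D} and \eqref{eq:Lambda},
\[
\int_{B_a}V_x=\int F_a\,d\Lambda_x\le\int F_b\,d\Lambda_{x'}=\int_{B_b}V_{x'} .
\]
From \eqref{eq:mean} we deduce that $V_x(0)\le C_1C_2V_{x'}(0)$. By \eqref{eq:Lambda2}, $V_x(0)=\eta_\varepsilon^\flat*u(x)/P(x)$. Since $\eta_\varepsilon^\flat$ is a standard mollifier on $\R^n$, it remains to let $\varepsilon\to0$.

For solutions in $\R^d$, the argument of the last paragraph applies with $\Lambda_X=u(X+Y)\,dY$.
\end{proof}

\begin{remark}\label{rem:const}
Suppose that $\sup_{B_{R_0/2}}V\le H\inf_{B_{R_0/2}}V$ for all $V\in\HH(R_0,M)$. Then \eqref{eq:mean} holds with $a=R_0/4$, $b=R_0/2$ and $C_1C_2=2^dH^2$. So any uniformity of the Harnack constant of $L_d$, with respect to the scale or to the operator, is inherited by Proposition \ref{prop:transfer}.
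\end{remark}

\section{Necessity of the conditions and proofs of the main results}\label{sec:nec}

In the next two propositions we assume that $\int_{\R^n}\K(|y|)\,dy=\infty$ and that statement \ref{b} of Theorem \ref{thm:main} holds. By \eqref{eq:bochnerP}, the latter means that, for every $\rho>0$,
\begin{equation}\label{eq:radH}
\sup_{B_{\rho/2}}V\le C(\rho)\inf_{B_{\rho/2}}V\quad\text{if $0\le V\in C_c^\infty(\R^d)$ is radial and $L_dV=0$ in $B_\rho$.}
\end{equation}

\subsection{The sign of the kernel}

\begin{proposition}\label{prop:sign}
We have $\K_d\ge0$.
\end{proposition}

\begin{proof}
Suppose not. We construct a function as in \eqref{eq:radH} that vanishes somewhere in $B_{\rho/2}$, but not everywhere in that ball.

By \eqref{eq:pair}, there is a radial $f\ge0$ in $C_c^\infty(\R^d\setminus\{0\})$ with $L_df(0)>0$. The value of $L_de^{-t|X|^2}$ at the origin is a Gaussian average of $\psi$, so it is positive and tends to zero as $t\to0$. Hence, for small $t$, the nonnegative function $f_0=e^{-t|X|^2}-e^{-|X|^2}$ satisfies $L_df_0(0)<0$. This remains true after a radial cut-off at a large distance. Adding a positive multiple of $f$ and normalizing, we obtain a radial $V_0\in C_c^\infty(\R^d)$ with
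\[
V_0\ge0,\qquad V_0(X)=|X|^2+O(|X|^4),\qquad L_dV_0(0)=0 .
\]
As $L_dV_0$ is smooth and radial, $L_dV_0(X)=O(|X|^2)$. Fix $r_0>0$ so that $V_0\ge|X|^2/2$ in $B_{2r_0}$. Fix also a radial $V_1\in C_c^\infty(B_{r_0})$ with $0\le V_1\le1$ and $V_1=1$ near the origin.

We correct $V_0$ and $V_1$ so that they solve the equation in a small ball. If $Z\in L^2(\R^d)$ vanishes outside $B_{2\rho}$, then $|\widehat Z|^2\le|B_{2\rho}|\,\|Z\|_2^2$. So, for a suitable $c_d>0$, the frequencies $|\xi|\le c_d/\rho$ carry at most half of $\|Z\|_2^2$, and
\[
\mathcal E(Z):=(2\pi)^{-d}\int\psi(|\xi|)\,|\widehat Z(\xi)|^2\,d\xi\ge\ell_\rho\|Z\|_2^2,\qquad\ell_\rho=\frac12\inf_{\tau\ge c_d/\rho}\psi(\tau).
\]
By \eqref{eq:psi}, $\ell_\rho\to\infty$ as $\rho\to0$. The functions $Z$ as above with $\mathcal E(Z)<\infty$ form a Hilbert space. For $i=0,1$, the Riesz representation theorem gives a unique variational solution $Z_i$, in this space, of $L_dZ_i=L_dV_i$ in $B_{2\rho}$. It is radial by uniqueness, and $\|Z_i\|_2\le\ell_\rho^{-1}\|L_dV_i\|_{L^2(B_{2\rho})}$. By the Cauchy--Schwarz inequality, as $\rho\to0$,
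\[
\|\eta_\rho*Z_0\|_\infty=o(\rho^2)\qquad\text{and}\qquad\|\eta_\rho*Z_1\|_\infty=o(1).
\]

The functions $H_i=\eta_\rho*(V_i-Z_i)$ are radial, belong to $C_c^\infty(\R^d)$ and satisfy $L_dH_i=0$ in $B_\rho$. With $\theta=\int|Y|^2\eta(Y)\,dY\in(0,1)$, we have, uniformly in $B_{3\rho}$,
\[
H_0=|X|^2+\theta\rho^2+o(\rho^2),\qquad H_1=1+o(1).
\]
Outside $B_{3\rho}$ we have $H_i=\eta_\rho*V_i$. In that region $H_0\ge0$ and $0\le H_1\le1$, and for small $\rho$ we have $H_0\ge2\rho^2$ wherever $H_1\neq0$.

Let $t_\rho$ be the minimum of $H_0/H_1$ on $\overline{B_{\rho/2}}$, so that $t_\rho=(\theta+o(1))\rho^2$, and set $V=H_0-t_\rho H_1$. For small $\rho$, the minimum of $V$ on $\overline{B_{\rho/2}}$ is zero, $V=|X|^2+o(\rho^2)>0$ for $\rho/2\le|X|<3\rho$, and $V\ge0$ outside $B_{3\rho}$. This contradicts \eqref{eq:radH}.
\end{proof}

\subsection{The relative Kato condition}

We now know that \eqref{eq:standing} holds, so Section \ref{sec:radial} applies.

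\begin{proposition}\label{prop:kato}
The measure $m=\K_d$ satisfies the relative Kato condition.
\end{proposition}

\begin{proof}
Fix $\rho>0$. Let $\tau_r$ be the exit time of $(\mathbf X_t)$ from $B_r$, and let
\[
\mathcal Gq(X)=\mathbb E_X\int_0^{\tau_{2\rho}}q(\mathbf X_t)\,dt
\]
be the Green operator of $B_{2\rho}$. We use three standard facts: $\mathcal G1$ is bounded, $\mathcal G$ is symmetric (Hunt's switching identity, see \cite[Chapter II]{Be}), and $\mathcal GL_d\phi=\phi$ for $\phi\in C_c^\infty(B_{2\rho})$ (Dynkin's formula). We also consider the radial measure
\[
g(\,\cdot\,)=\mathbb E_0\int_0^{\tau_\rho}e^{-t}\,\chi_{\{\mathbf X_t\in\,\cdot\,\}}\,dt .
\]
By the strong Markov property, $U=g+\vartheta*U$, where $\vartheta$ is a radial measure of mass at most one, carried by $\{|X|\ge\rho\}$. Since $\vartheta^\circ\le\beta_d/\rho$, the function $(\vartheta*U)^\circ$ obeys the same bound almost everywhere, and then everywhere by lower semicontinuity. Hence
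\begin{equation}\label{eq:Gg}
G\le g^\circ+\beta_d/\rho .
\end{equation}

Let $f\in C_c^\infty(\{|X|>4\rho\})$ be radial and nonnegative. The function $q=-L_df$ is continuous and equals $\nu*f\ge0$ in $B_{2\rho}$. The function $Z=\mathcal Gq$ is bounded, radial and nonnegative, it vanishes outside $B_{2\rho}$, and $L_d(f+Z)=0$ in $B_{2\rho}$ in the sense of distributions. For $\varepsilon<\rho$ we can therefore apply \eqref{eq:radH} to $\eta_\varepsilon*(f+Z)$. Bounding the infimum by the average, we get
\[
\eta_\varepsilon*Z(0)\le C\int Z=C\int_{B_{2\rho}}q\,\mathcal G1\le C\int_{B_{2\rho}}q=C\int f(X)\,\nu(B_{2\rho}(X))\,dX .
\]
For $|X|<\rho$ we have $B_\rho(X)\subset B_{2\rho}$, and so $Z(X)\ge g*q(X)$. Letting $\varepsilon\to0$, we obtain
\[
\int f\,d\big(g*\nu|_{\{|Y|>3\rho\}}\big)=g*q(0)\le C\int f(X)\,\nu(B_{2\rho}(X))\,dX .
\]
A sphere meets a ball of radius $2\rho$ in a set of area at most $C\rho^{d-1}$, so $\nu(B_{2\rho}(X))\le Cm(I_{2\rho}(|X|))$. As $f$ is arbitrary, Lemma \ref{lem:conv} gives
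\[
\int g^\circ(r-R)\,m(dr)\le C\,m\big(I_{2\rho}(R)\big)\qquad\text{for almost all }R>4\rho .
\]
The left side is lower semicontinuous in $R$. Hence it is at most $Cm(I_{3\rho}(R))$ for every $R>4\rho$. In view of \eqref{eq:Gg}, this proves \eqref{eq:RK} with $3\rho$ in place of $\rho$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that the kernel is integrable. Take a ball $B$, centred at $x_0$, whose closure lies in the chamber $\mathcal C=\{x:\alpha_j\cdot x>0\text{ for all }j\}$. Choose nonnegative functions $\phi_0\in C_c^\infty(\mathcal C)$ and $\phi_1\in C_c^\infty(B_1)$ with $\phi_0=1$ in $B$ and $\phi_1(0)=1$. The numbers
\[
t_\varepsilon=\Big(\sup_{x\in\R^n}\int_{B_\varepsilon(x)}\K(|y|)\,dy\Big)^{-1}
\]
tend to infinity as $\varepsilon\to0$. Let $u_\varepsilon$ be the antisymmetric function equal to $\phi_0+t_\varepsilon\phi_1((\cdot-x_0)/\varepsilon)$ in $\mathcal C$. Its convolution with the kernel is bounded uniformly in $\varepsilon$, and $u_\varepsilon\ge1$ in $B$. Hence $|L_nu_\varepsilon|\le Mu_\varepsilon$ in $B$, with $M$ independent of $\varepsilon$. So $u_\varepsilon$ is a solution in $\Omega=\bigcup_wwB$ with a potential bounded by $M$. But $u_\varepsilon(x_0)\to\infty$, while $u_\varepsilon=1$ in $B\setminus B_\varepsilon(x_0)$. The Harnack inequality therefore fails.

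Suppose now that the kernel is not integrable. Clearly \ref{a} implies \ref{b}, and \ref{c} implies \ref{b} by \eqref{eq:bochnerP}. Propositions \ref{prop:sign} and \ref{prop:kato} show that \ref{b} implies \ref{d}.

Assume \ref{d}, and let $\Omega$, $E$ and $M$ be given. Choose $R_0$ so that $B_{3R_0}(x)\subset\Omega$ for all $x\in E$, and take $a,b$ from Corollary \ref{cor:mean}. Cover $E$ by finitely many balls of radius $\min\{R_0,(b-a)/4\}$ centred in $E$. Each ball contains regular points, and Proposition \ref{prop:transfer} compares any two regular points lying in intersecting balls. As $E$ is connected, any two of the balls are joined by a chain of intersecting balls of the cover. This proves \ref{a}, and the same argument proves \ref{c}.

If the support of $m=\K_d$ is $(0,\infty)$, we may take $b>a+\operatorname{diam}E$. Then no chain is needed, and $E$ can be any compact set. Otherwise, $m$ vanishes on some interval $I_{2\delta}(R)$ with $R>2\delta$. Take a radial, nonnegative $V\in C_c^\infty$, supported where $|X|\in I_\delta(R)$ and equal to one where $|X|\in I_{\delta/2}(R)$. By \eqref{eq:Ld}, $V=L_dV=0$ in $B_\delta$. So $u=PV$ is a solution in
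\[
\Omega=B_\delta\cup\{x:|x|\in I_{\delta/2}(R)\},
\]
with $c=0$ in $B_\delta$ and $c=-L_dV$ elsewhere. The quotient $u/P$ takes both values $0$ and $1$ in $\Omega$, so the inequality fails on a two-point set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Apply Theorem \ref{thm:main} with $N=1$ and $P=x_1$. The distribution $\K_{n+2}=-\K'/(2\pi r)$ is nonnegative exactly when $\K$ agrees almost everywhere with a nonincreasing function. It has full support exactly when this function is strictly decreasing. The factor $r$ does not affect \eqref{eq:RK}, because it lies between $R/2$ and $3R/2$ on $I_\rho(R)$.
\end{proof}

\section{Additional results: explicit criteria and examples}\label{sec:add}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $G$ is bounded away from the origin, condition \eqref{eq:RK} depends only on the size of $G$ near zero. For the same reason, it is enough to bound the integral over $I_{\rho/2}(R)$ by $Cm(I_\rho(R))$.

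If $\K_d$ is comparable to a nonincreasing function $k$, this integral is at most $Ck(R-\rho/2)$, because $\int G=1$. In turn, $k(R-\rho/2)\le C\rho^{-1}m(I_\rho(R))$.

Next, by \eqref{eq:G}, for $h>0$,
\[
Q(h):=\frac1h\int_{-h}^h\Big(1-\frac{|t|}h\Big)G(t)\,dt=\frac1\pi\int_0^\infty\Big(\frac{\sin(h\tau/2)}{h\tau/2}\Big)^2\frac{d\tau}{1+\psi(\tau)} .
\]
Letting $h\to0$, we find $G(0)=\pi^{-1}\int_0^\infty(1+\psi)^{-1}d\tau$. If this is finite, then $G$ is bounded and \eqref{eq:RK} is trivial. This proves \ref{ci}.

In \ref{cii}, $1+\psi(\tau)$ is comparable to $1+\tau^{2s}$, so the case $s>\frac12$ follows from \ref{ci}. If $s\le\frac12$, the formula above shows that $Q$ is comparable to $G_s$ on $(0,1]$. Since $G$ is nonincreasing on $[0,\infty)$, for every $t>1$ we have
\[
Q(th)-\frac4t\,Q(2h)\le Q(th)-\frac1{th}\int_{-h}^hG\le G(h)\le Q(h).
\]
For small $h$, depending on $t$, the left side is at least $(C^{-1}t^{2s-1}-Ct^{-1})G_s(h)$, with $C$ independent of $t$. Fixing $t$ large, we see that $G$ is comparable to $G_s$ near zero.
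\end{proof}

\begin{example}
Let $L_n=\Phi(-\Delta)$, where $\Phi(\lambda)=\int_0^\infty(1-e^{-\lambda t})\,\vartheta(dt)$ is an unbounded Bernstein function. Then
\[
\K_d(r)=\int_0^\infty(4\pi t)^{-d/2}e^{-r^2/(4t)}\,\vartheta(dt)
\]
is positive and decreasing. So the $W$-antisymmetric Harnack inequality holds for every finite reflection group, on all compact sets. This covers $(-\Delta)^s$, the relativistic operators $(1-\Delta)^s-1$ and the operator $\log(1-\Delta)$.
\end{example}

\begin{example}
Let $\K(r)=r^{-n-2s}(1-r)^p\chi_{(0,1)}(r)$, with $p\ge0$. Then \eqref{eq:AH} holds on connected compact sets if and only if $p+2s>1$. In particular, for the truncated fractional Laplacian it holds exactly when $s>\frac12$.

Indeed, the cases $s>\frac12$ and $p\ge1$ are covered by Corollary \ref{cor}. Let $s\le\frac12$ and $m=-\K'$. If $p=0$, then $m$ has an atom and $G(0)=\infty$, so \eqref{eq:RK} fails. If $0<p<1$, then $m$ has a density comparable to $r^{-n-2s-1}(1-r)^{p-1}$ on $(0,1)$. When $p+2s\le1$, the left side of \eqref{eq:RK} is infinite at $R=1$. When $p+2s>1$, the integral of $G_s(r-R)$ over $I_{\rho/2}(R)$ is bounded uniformly in $R\ge2\rho$, by H\"older's inequality. It vanishes for $R\ge1+\rho/2$, and for the remaining $R$ the quantity $m(I_\rho(R))$ is bounded away from zero.
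\end{example}

\begin{example}\label{ex:smooth}
Let $s\le\frac12$, take a nonnegative $\phi\in C_c^\infty((-1,1))$ with integral one, and set
\[
\K(r)=\int_r^\infty t^{-n-1-2s}\Big(1+\sum_{j\ge1}j\,\phi\big(j(t-4j)\big)\Big)\,dt .
\]
This kernel is smooth, strictly decreasing and comparable to $r^{-n-2s}$ on $(0,\infty)$. For $m=-\K'$, $\rho=1$ and $R=4j$, the integral in \eqref{eq:RK} is at least $C^{-1}G(1/j)\,m(I_1(R))$, and $G(1/j)\to\infty$. Hence \eqref{eq:AH} fails, already for $c=0$ and a ball centred at the origin.
\end{example}

\appendix

\section{Regularity of the resolvent for jumps of bounded length}\label{app}

We prove Lemma \ref{lem:smooth} by moving a Fourier integral to a logarithmic curve. This is a classical device in the theory of hypoelliptic convolution equations, see \cite{Ho}. The bounds on Bessel and Hankel functions that we use follow from \cite[Section 10.17]{DLMF}.

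\begin{proof}[Proof of Lemma \ref{lem:smooth}]
After a dilation we may assume that $\varepsilon=1$. Put $p=d/2-1$ and $j(z)=\Gamma(d/2)(2/z)^pJ_p(z)$. The function $j$ is entire, and $j(|\xi|)$ is the Fourier transform of the uniform probability on the unit sphere. We claim that, for some $\theta\in(0,\frac12]$ depending only on $d$,
\begin{equation}\label{eq:region}
\re j\le1\quad\text{in}\quad\Sigma=\{t+iv:\ t\ge0,\ 0\le v\le\theta\log(1+t)\}.
\end{equation}
For any $\theta\le\frac12$ we have $\re z^2\ge\frac35|z|^2$ in $\Sigma$. Since $j(z)=1-z^2/(2d)+O(|z|^4)$, the claim holds for $t\le t_0$, with $t_0>0$ independent of $\theta$. For $t\ge1$,
\[
|j(t+iv)|\le Ct^{-(d-1)/2}e^v\le Ct^{-1}(1+t)^{1/2},
\]
so it also holds for $t\ge t_1$, with $t_1$ independent of $\theta$. Finally, $j<1$ on $[t_0,t_1]$, so it holds in the remaining range if $\theta$ is small.

The symbol extends to the entire function $\psi_0(z)=\int(1-j(|Y|z))\,\nu_0(dY)$. The set $\Sigma$ is convex and contains the origin, and $|Y|\le1$. So \eqref{eq:region} gives $\re\psi_0\ge0$ in $\Sigma$. Therefore $1/(1+\psi_0)$ is holomorphic near $\Sigma$ and has modulus at most one in $\Sigma$.

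The convolution of $U_0$ with the heat kernel at time $\tau>0$ has the profile
\[
(2\pi)^{-d/2}\,r^{-p}\int_0^\infty\frac{e^{-\tau z^2}}{1+\psi_0(z)}\,J_p(rz)\,z^{d/2}\,dz .
\]
As $\tau\to0$, the contribution of $[0,1]$ converges in $C^2_{\rm loc}((0,\infty))$. On $[1,\infty)$ we write $J_p=\re H_p^{(1)}$, the other factors being real. By Cauchy's theorem and the Gaussian decay in $\Sigma$, we may replace $[1,\infty)$ by the segment from $1$ to $1+i\theta\log2$, followed by the curve $z=t+i\theta\log(1+t)$, $t\ge1$.

For $|z|\ge1$ and $0\le\arg z\le\pi/4$, the function $H^{(1)}_p$ and its first two derivatives are bounded by $Ce^{-\im z}$. Hence, on the curve and for $r\ge1$, the integrand and its first two derivatives in $r$ are bounded by
\[
C(1+t)^{d/2+2-\theta r},
\]
uniformly in $\tau$. For $r>A:=(d/2+4)/\theta$, this is at most $C(1+t)^{-2}$. By dominated convergence, the profiles converge in $C^2_{\rm loc}((A,\infty))$ as $\tau\to0$. The convolutions converge weakly to $U_0$, so $U_0$ is a $C^2$ function in $\{|X|>A\}$.
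\end{proof}

\end{document}
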